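# Admissible sequences and stable periodic orbits of the diamagnetic Kepler problem near the ionization threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a convergent method for locating the orbits of the diamagnetic Kepler problem that consist of long excursions along the field. At scaled energy $\epsilon=0$, the lengths of two consecutive long excursions can differ by at most the factor $26+15\sqrt3$, asymptotically. Every sequence that keeps a fixed margin inside this bound codes exactly one orbit. This proves a one-to-one correspondence between unstable periodic orbits and such sequences for all periods. We also prove that stable periodic orbits exist for an open and dense set of energies in an interval around $\epsilon=0$, and that infinitely many coexist for a residual set.

## I. Introduction

Unstable periodic orbits (UPOs) are the basis of the semiclassical theory of the diamagnetic Kepler problem (DKP). Eckhardt and Wintgen [1] coded them by the symbols of the four-disk billiard. Hansen [2] found numerically that this coding is pruned below the scaled energy $0.328782\ldots$, and he located a stable island at $\epsilon=0.1113$. Tanner, Hansen and Main [3] derived asymptotics for orbits that run far along the field, in the unpruned regime. Wu and Zheng [4] introduced a coding by axis crossings. With it, Wu and Zeng [5] tested the admissibility of sequences up to length 8 at $\epsilon=0$, and observed a one-to-one correspondence with UPOs up to length 6. These results rest on numerical computation or formal asymptotics.

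In this paper we prove an admissibility law and a one-to-one correspondence at $\epsilon=0$ for sequences of any period made of long excursions. We then prove that a description by UPOs alone fails for an open and dense set of nearby energies, on both sides of the threshold. We know of no earlier proof of either statement.

Several ideas are borrowed. The linearization about the orbit parallel to the field is classical [6]. Coding by the number of oscillations in a Kepler tail is familiar from the Sitnikov problem [7], and our contraction is of the anti-integrable type [8]. The stable orbits come from a nested construction of tangencies in the spirit of Newhouse [9] and Duarte [10], although we do not use thickness. Related results for other models are in Refs. [11,12].

Section II sets up the method. Section III treats admissibility and the correspondence at $\epsilon=0$. Section IV constructs the stable orbits, and Sec. V concludes.

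## II. Method to locate orbits made of long excursions

### A. Excursions and their code

For zero angular momentum, the DKP in semi-parabolic coordinates is
$$h=\tfrac12(p_\mu^2+p_\nu^2)-\epsilon(\mu^2+\nu^2)+\tfrac18\mu^2\nu^2(\mu^2+\nu^2)=2 .\tag{1}$$
With $\tau$ as time,
$$\mu''=\left(2\epsilon-\tfrac12\mu^2\nu^2-\tfrac14\nu^4\right)\mu,\tag{2}$$
and the same holds with $\mu,\nu$ exchanged. We discard the orbits lying on an axis, so the zeros of $\mu$ and $\nu$ are simple. We identify orbits related by $\mu\to-\mu$ or $\nu\to-\nu$.

An *excursion* is a piece of orbit between consecutive zeros of $\mu$. We may take $\mu>0$ on it. Define $A>0$ and a continuous angle $\theta\in\mathbb R$ by
$$\nu=cA\sin\theta,\qquad p_\nu=c^{-1}A\cos\theta,\qquad c=\frac{\sqrt\pi}{3^{1/3}\,\Gamma(5/6)} .$$
At each zero of $\nu$, the angle increases through a multiple of $\pi$. Its value $\theta_k$ at the $k$th zero of $\mu$ lies in exactly one arc
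$$\Gamma_k=\pi l_k+\tfrac\pi2 s_k+[-\tfrac\pi4,\tfrac\pi4),\qquad l_k\in\mathbb Z,\quad s_k\in\{0,1\}.$$
We call $n_k=l_{k+1}-l_k$ the *count* of the $k$th excursion, and the sequence $(s_k,n_k)$ the *code* of the orbit. The count differs by at most one from the number of zeros of $\nu$ in the excursion. In the alphabet of Refs. [4,5], a long excursion appears as a run of about $n_k$ letters $R_1$. Our code does not need their numerically determined partition line.

Define $q>0$ and $u$ by
$$\sqrt{q(\theta)}\,e^{iu(\theta)}=e^{i\pi/6}\cos\theta+e^{i\pi/3}\sin\theta,\qquad u(0)=\pi/6 .$$
Then $q=1+\frac{\sqrt3}{2}\sin2\theta$ and $u'=1/(2q)$. Put
$$v(\theta)=-u(-\theta),\qquad g(\theta)=\log\frac{q(\theta)}{q(-\theta)},\qquad \Lambda=(2+\sqrt3)^3=26+15\sqrt3 .$$
On the closure of each arc, $g$ runs monotonically between $\pm\frac23\log\Lambda$, and $g'\ne0$ in the interior. The maximum at $\pi/4$ is nondegenerate.

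### B. A single long excursion

**Lemma 1.** There is an analytic function $F(\theta,\psi,\epsilon)$, defined for large $n=(\psi-\theta)/\pi$ and $|\epsilon|\le n^{-2/3}/5$, with the following properties. It is invariant under $(\theta,\psi)\to(\theta+\pi,\psi+\pi)$. The orbit leaving $\mu=0$ with angle $\theta$ and $\log A^2=F(\theta,\psi,\epsilon)$ makes an excursion that ends with angle $\psi$ and $\log A^2=F(-\psi,-\theta,\epsilon)$. As $n\to\infty$ with $\epsilon=O(1/n)$,
$$F=-\tfrac23\log n-\log q(\theta)+o(1),\tag{3}$$
$$F_\psi=-\frac{2v'(\psi)}{3\pi n}\,(1+o(1)),\qquad F_\epsilon=2n^{2/3}(1+o(1)).\tag{4}$$
The error terms tend to zero uniformly, together with their $\theta$ and $\psi$ derivatives of any fixed order. In (3) and (4), $n$ may be replaced by any constant at a bounded distance from it.

*Proof.* We work with complex data, so that Cauchy's inequalities give the derivative estimates.

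(i) *Far from the nucleus.* Put $\rho=\mu\nu$, $z=(\mu^2-\nu^2)/2$, $r=(\mu^2+\nu^2)/2$ and $dt=2r\,d\tau$. Then (1) becomes
$$\tfrac12(p_\rho^2+p_z^2)+\tfrac18\rho^2-\frac1r=\epsilon .$$
Write $p=p_z$, $\rho=2\sqrt I\sin\varphi$, $p_\rho=\sqrt I\cos\varphi$ and $X=2/z-p^2$. The equations of motion give
$$\dot p=-z/r^3,\qquad \dot\varphi=\tfrac12+2r^{-3}\sin^2\varphi .$$
With $p$ as the independent variable,
$$\frac{dX}{dp}=2p\left(\frac{r^3}{z^3}-1\right),\qquad \frac{d\varphi}{dp}=-\frac{r^3}{2z}-\frac{2\sin^2\varphi}{z}.\tag{5}$$
Here $z=2/(p^2+X)$ and $r^2=z^2+4I\sin^2\varphi$. The energy relation $I=X+2\epsilon+2/r-2/z$ determines $I$ analytically:
$$I=(X+2\epsilon)\left(1+O(|z|^{-3})\right).\tag{6}$$

Let $\sigma=n^{-2/3}$. Start at the apex $p=0$ with $\varphi=\varphi_0$ and $X=X_0=(2\Phi/\pi)^{-2/3}$. The data $\varphi_0,\Phi,\epsilon$ are complex, with $\operatorname{Im}\varphi_0$ and $\Phi-\pi n/2$ bounded and $|\epsilon|\le\sigma/4$. Thus $X_0=\sigma+O(\sigma^{5/2})$. Integrate over real $p\in[0,p_*]$, where $p_*$ is small and $\sigma\le p_*^2$.

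As long as $|X-\sigma|\le\sigma/10$ and $\operatorname{Im}\varphi$ is bounded, we have $|z|^{-1}\asymp p^2+\sigma$ and $\rho^2=O(\sigma)$. The first equation in (5) gives
$$X-X_0=O\!\left(\sigma p^2(p^2+\sigma)^2\right).$$
Hence $z^2=4(p^2+X_0)^{-2}+O(\sigma)$. Since also $r^3/z=z^2+O(\sigma)$,
$$\frac{d\varphi}{dp}=-\frac{2}{(p^2+X_0)^2}+O(p^2+\sigma).$$
The integral of the main term has imaginary part at most $O(\sigma^{5/2})\int_0^\infty(p^2+\sigma)^{-3}dp=O(1)$. So both assumptions persist up to $p_*$, if $p_*$ is small enough. Because $\int_0^\infty2(p^2+X_0)^{-2}dp=\Phi$, we find at $p=p_*$
$$\varphi=\varphi_0-\Phi+\tfrac23p_*^{-3}+O(p_*^3+\sigma p_*^{-5}),\qquad I=(\sigma+2\epsilon)(1+O(p_*^3)).\tag{7}$$

(ii) *Near the nucleus.* Fix $p_*$. Near the orbit $\nu=0$, the passage from $\mu=0$ to $p=p_*$ is an analytic local diffeomorphism $(A\sin\theta,A\cos\theta)\mapsto(\rho,p_\rho)$. It fixes the origin and is analytic in $\epsilon$.

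For $\epsilon=0$, that orbit is $\mu=2\tau$, with $t=4\tau^3/3$ and $p=1/\tau$. Its variational equation is $\nu''+4\tau^4\nu=0$. The solution with our initial data is
$$\nu=A\sqrt{\pi\tau/3}\,\left[\sin\theta\,J_{-1/6}(t/2)+\cos\theta\,J_{1/6}(t/2)\right].$$
The large-argument expansion of the Bessel functions gives
$$\rho=2\tau\nu=2A\left[\sin\theta\,\sin(\tfrac t2+\tfrac\pi3)+\cos\theta\,\sin(\tfrac t2+\tfrac\pi6)+o(1)\right],$$
and this may be differentiated in $t$. Hence at $p=p_*$
$$I=A^2q(\theta)(1+o(1)),\qquad \varphi=\tfrac23p_*^{-3}+u(\theta)+o(1).\tag{8}$$
This holds on a fixed narrow complex strip of $\theta$. The errors are made small by choosing first $p_*$ and then $A,\epsilon$ small. We lift $\varphi$ so that $\varphi$ and $\theta$ pass through the same multiples of $\pi$. This agrees with $u(0)=\pi/6$, since the $k$th positive zero of $J_{1/6}$ is $k\pi-\pi/6+o(1)$.

(iii) *Matching.* The initial data $(\theta,A)$, as functions of the apex data, do not depend on $p_*$. So (7) and (8) give, as $n\to\infty$,
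$$u(\theta)=\varphi_0-\Phi+o(1),\qquad A^2q(\theta)=(\sigma+2\epsilon)(1+o(1)).\tag{9}$$
Time reversal combined with $\nu\to-\nu$ changes the signs of $\theta$ and $\varphi$. Applying it to the second half of the excursion gives $v(\psi)=\varphi_0+\Phi+o(1)$.

The map $(\varphi_0-\Phi,\varphi_0+\Phi)\mapsto(u(\theta),v(\psi))$ is therefore $o(1)$-close to the identity on a complex neighborhood of fixed width of its real domain. It is invertible on a narrower one. This defines $F=\log A^2$, and the same symmetry gives the final amplitude. Equation (9), which holds for complex $|\epsilon|\le\sigma/4$, yields (3) and the formula for $F_\epsilon$.

For $F_\psi$, use $u=u(\theta)$ and $v=v(\psi)$ as coordinates. By (6), the apex values satisfy
$$\varphi_0=\tfrac12(u+v)+o(1),\qquad I_0=2\epsilon+\left(\frac{v-u}{\pi}\right)^{-2/3}+o(\sigma/n).$$
Cauchy's inequalities give
$$\frac{\partial(\varphi_0,I_0)}{\partial(u,v)}=-\frac{2\sigma}{3\pi n}(1+o(1)).$$
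The flow preserves area, so $\frac12d\theta\wedge dA^2=d\varphi_0\wedge dI_0$. Thus $\frac12A^2F_\psi$ equals this Jacobian times $u'(\theta)v'(\psi)$. With (9) and $u'=1/(2q)$, this proves (4). ∎

**Lemma 2.** Let $\epsilon=0$. Every excursion with sufficiently large count is one of those in Lemma 1. Every orbit leaving $\mu=0$ with sufficiently small $A$ makes such an excursion, and its count tends to infinity as $A\to0$.

*Proof.* We have $p^2+I=2/r$. At a point with large $z$, both $p$ and $I$ are small, and $X$ is small and positive by (6). By (5),
$$\frac{d\log X}{dp}=O\!\left(|p|(p^2+X)^2\right).$$
The solution therefore continues to an apex with small $X_0>0$, so the point lies on an excursion of Lemma 1. An orbit with small $A$ follows the axis up to large $z$. This proves the second claim.

For the first claim, it suffices to bound the counts of excursions on which $z$ is bounded above by a given constant.

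Suppose such an excursion reaches a point with $-z$ large. The speed there is small and $\dot\varphi\ge1/2$, so $\rho$ vanishes within time $2\pi$ in both directions while $z$ stays negative. These are zeros of $\mu$, and the excursion contains no zero of $\nu$.

The remaining excursions lie in a fixed compact set, because $|\rho|\le2$. If their counts were unbounded, their $\tau$-durations would be too. A limit would then be a bounded solution on $\mathbb R$ with $\mu\ge0$. By (2), $\mu$ would be concave and hence constant, which forces $\mu\nu\equiv0$. Then (1) gives $|p_\nu|\equiv2$, contradicting boundedness. ∎

### C. The iteration

We now suppress $\epsilon$ in $F$, and call the zeros of $\mu$ *sites*. Long excursions join into an orbit exactly when their amplitudes agree at every site:
$$E_k:=F(\theta_k,\theta_{k+1})-F(-\theta_k,-\theta_{k-1})=0 .\tag{10}$$
Suppose all counts are at least $N$, and $\epsilon$ is in the range of (3). As $N\to\infty$,
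$$E_k=\tfrac23\log(n_{k-1}/n_k)-g(\theta_k)+o(1),\tag{11}$$
with derivatives. Call site $k$ *$\delta$-regular* if
$$|\log(n_{k-1}/n_k)|\le\log\Lambda-\delta .\tag{12}$$

**Lemma 3.** Fix $\delta>0$ and let $N$ be large. Take any set of $\delta$-regular sites, finite or infinite. Prescribe their arcs, and fix the angles at the adjacent sites outside the set. Then the equations (10) at these sites have exactly one solution in the prescribed arcs. It is the limit of the iteration
$$\theta_k\ \longleftarrow\ \left(g|_{\Gamma_k}\right)^{-1}\!\big(g(\theta_k)+E_k\big),\tag{13}$$
which contracts in the supremum norm with constant $o(1)$.

*Proof.* By (11), $g(\theta_k)+E_k$ is $o(1)$-close in $C^1$ to the constant $\frac23\log(n_{k-1}/n_k)$ on the whole product of closed arcs. By (12), its values stay in a fixed compact interval on which the inverse of $g$ is Lipschitz. So (13) is a contraction of this product into its interior. ∎

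The linearization of (10) is
$$\beta_k^+\xi_{k+1}+\gamma_k\xi_k+\beta_k^-\xi_{k-1}=0,\tag{14}$$
where
$$\beta_k^+=F_\psi(\theta_k,\theta_{k+1}),\qquad \beta_k^-=F_\psi(-\theta_k,-\theta_{k-1}),\qquad \gamma_k=-g'(\theta_k)+o(1).$$
The $\beta_k^\pm$ are nonzero and $O(1/N)$. At a regular site, $|\gamma_k|$ is bounded below. There $|\xi_k|\ge|\xi_{k-1}|$ implies $\xi_{k+1}=-(\gamma_k/\beta_k^+)\xi_k(1+o(1))$.

From $q(\theta)+q(-\theta)=2$ and $q(\theta)q(-\theta)=(1+3\cos^22\theta)/4$ one obtains
$$|g'(\theta)|\,q(-\theta)=e^{-g/2}\sqrt{14-2\cosh g}.$$
With (4) and (11), the expansion factor in the coordinate $v$ is therefore
$$\left|\frac{v'(\theta_{k+1})\xi_{k+1}}{v'(\theta_k)\xi_k}\right|=3\pi n_k\left(\frac{n_k}{n_{k-1}}\right)^{1/3}w\!\left(\frac{n_{k-1}}{n_k}\right)(1+o(1)),\tag{15}$$
where $w(t)=\sqrt{14-t^{2/3}-t^{-2/3}}$. The function $w^2$ has simple zeros at $\Lambda^{\pm1}$.

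## III. Correspondence between UPOs and codes at the threshold

**Theorem 1.** Let $\epsilon=0$. For every $\delta>0$ there is an $N$ with the following properties.

(a) If an orbit has an excursion with count $n_k\ge N$, then the preceding and following excursions exist, and
$$|\log(n_{k\pm1}/n_k)|\le\log\Lambda+\delta .$$

(b) Every bi-infinite sequence $(s_k,n_k)$ with $n_k\ge N$ that satisfies (12) for all $k$ is the code of exactly one orbit. The labels $s_k$ are arbitrary, and the iteration (13) converges to this orbit.

(c) The orbit in (b) is periodic if and only if its code is periodic. It is then hyperbolic. Its expanding multiplier over one period $P$ of the code satisfies
$$|\lambda|=\prod_{k=1}^{P}3\pi n_k\,w(n_{k-1}/n_k)\,(1+\eta_k),$$
where the $\eta_k$ tend to zero uniformly as the smallest count tends to infinity.

*Proof.* (a) By Lemma 2 and (3), the excursion has small $A$ at both ends. By Lemma 2 and time reversal, the adjacent excursions exist and are long. Now (11) and $|g|\le\frac23\log\Lambda$ give the bound.

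(b) The code determines the arcs up to a common shift by a multiple of $\pi$, which at most changes the sign of $\nu$. Lemma 3 gives an orbit with this code. By Lemma 2, every orbit with this code solves (10) in these arcs, so there is no other.

(c) If the code has period $P$, uniqueness gives $\theta_{k+P}=\theta_k+\pi(n_1+\dots+n_P)$. The orbit thus closes up to reflections. The converse is immediate. The cone $|\xi_k|\ge|\xi_{k-1}|$ is invariant and expanded under (14), so it contains an expanding eigenvector of the period map. Multiplying (15) over one period gives the formula. ∎

The method at $\epsilon=0$ can now be stated as follows.

(i) Compare each ratio of neighboring long counts with $\Lambda^{\pm1}$, where $\Lambda\approx51.98$. A ratio outside the range in (a) makes the code forbidden.

(ii) If (12) holds everywhere, solve $g(\theta_k)=\frac23\log(n_{k-1}/n_k)$ in each arc and iterate (13). Each evaluation of $F$ involves only one excursion.

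(iii) Obtain the initial point on $\mu=0$ from $\theta_0$ and $A^2=e^{F(\theta_0,\theta_1)}$.

For example, when $n$ is large, the periodic count sequence $(n,50n)$ is allowed, and it carries one UPO for each of the four choices of two labels. The sequence $(n,53n)$ is forbidden.

Hansen [2] inferred from numerical evidence that infinitely many forbidden words occur at $\epsilon=0$. Theorem 1 proves a stronger statement for the crossing itinerary. To define it, write 1 at each zero of $\nu$ and 0 at each zero of $\mu$, with 10 at a collision.

**Corollary.** At $\epsilon=0$, the shift generated by these itineraries is not sofic. Hence neither a finite list of forbidden words nor a finite labeled graph describes it.

*Proof.* The constant count $100^jN$ produces a word $01^{a_j}01^{b_j}0$, with $a_j$ and $b_j$ within one of $100^jN$. By (a) with small $\delta$, the word $1^{b_j}0$ cannot follow $01^{a_i}0$ when $i<j$. So the words $01^{a_j}0$ have pairwise different follower sets. A sofic shift has only finitely many follower sets [13]. ∎

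## IV. Stable periodic orbits near the threshold

We call a periodic orbit *stable* if its return map is elliptic, has no resonance of order at most four, and has a nonzero first Birkhoff coefficient. By the KAM theorem [14], such an orbit is orbitally stable in its energy surface and is surrounded by invariant tori of positive total measure. These conditions are open in $\epsilon$.

**Theorem 2.** There is an $\epsilon_0>0$ such that the DKP has a stable periodic orbit for an open and dense set of $\epsilon\in(-\epsilon_0,\epsilon_0)$. For a residual set of $\epsilon$ in this interval, it has infinitely many.

*Proof.* We construct arbitrarily long orbit segments that pass once through the fold of $g$ at $\pi/4$, and then close them up.

We first fix a small $\delta$, as specified below, and then a large $N$. Put $\epsilon_0=1/N$. All counts will lie in $[N/2,60N]$. Constants may depend on $\delta$, and $o(1)$ refers to $N\to\infty$. In steps (i)–(v) all estimates are uniform in $\epsilon$ and in the length of the segment. Fix any $\epsilon_*\in(-\epsilon_0,\epsilon_0)$. Steps (i)–(iv) take place at $\epsilon=\epsilon_*$.

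**(i) Chains.** Let $\Theta$ be a small fixed closed interval around $\pi/4$ on which $g''<0$. A *chain of length $j$* is a list $\theta_{-j},\dots,\theta_j$ with $\theta_0\in\Theta$, in which the sites $0<|k|<j$ are $\delta$-regular, lie in prescribed arcs, and satisfy (10). Its ends are described by the real variables
$$x=v(-\theta_{-j}),\qquad y=v(\theta_j).$$
Let $n_x,n_y$ be the two outermost counts. The substitution $\theta_k\to-\theta_{-k}$ exchanges the two halves of the chain, so estimates for $y$ also apply to $x$.

By Lemma 3, the regular angles are functions of $\theta_0,x,y$. Let $G(\theta_0,x,y)$ be the resulting value of $E_0$. Differentiate (10) and use the dominance of $\gamma_k$ in (14). The regular angles have first $\theta_0$-derivatives $O(1/N)$ and second derivatives $O(1)$. By (3) and (4),
$$G=\tfrac23\log(n_{-1}/n_0)-g(\theta_0)+o(1)\quad\text{in } C^2(\Theta).\tag{16}$$
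So $G$ has a unique minimum in $\theta_0$, which is nondegenerate and lies at $\pi/4+o(1)$. Call its value $D(x,y)$. The derivatives $D_x,D_y$ equal $G_x,G_y$ at the minimizer. When $D=0$, the minimizing chain is an orbit segment.

Solving (14) with $\xi_0=0$ gives
$$G_y=\frac{\beta_0^+\,\omega_1\cdots\omega_{j-1}}{v'(\theta_j)},\qquad \omega_k=-\frac{\beta_k^+}{\gamma_k+\beta_k^-\omega_{k-1}},\qquad\omega_0=0 .\tag{17}$$
Hence
$$0<|G_x|,\ |G_y|\le(C/N)^j .\tag{18}$$

We also need a distortion bound: *if $\theta_0$ changes by $o(1)$ and $x,y$ change by bounded amounts, then $G_x$ and $G_y$ change by factors $1+o(1)$.* For $j=1$ this is (4). For $j\ge2$, let $d_k$ be the absolute change of $\theta_k$. The mean value theorem in (10) gives
$$d_k\le\frac CN(d_{k-1}+d_{k+1}),\qquad 0<k<j,$$
so $\sum_{0\le k<j}d_k=o(1)$. By (3), (4) and (17), the absolute change $e_k$ of $\log|\omega_k|$ satisfies
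$$e_k\le C(d_{k-1}+d_k+d_{k+1})+\tfrac12e_{k-1},\qquad e_0=0 .$$
Thus $\sum_{k\le j-2}e_k=o(1)$. The remaining factors in (17) are $\beta_0^+$ and
$$\frac{\omega_{j-1}}{v'(\theta_j)}=-\frac{2(1+o(1))}{3\pi n_y\,g'(\theta_{j-1})}.$$
Each of them changes by a factor $1+o(1)$, which proves the bound.

**(ii) Prolonging a chain.** Define
$$S=\frac{|D_x|\,n_x^{1/3}}{|D_y|\,n_y^{1/3}} .$$
We only use chains for which $S$ is bounded above and below independently of $N$ and $j$.

Suppose $D=0$, and follow the orbit for one more excursion at each end. By (3), the new count at the $y$ end is
$$n_y'=n_y\,e^{-3g(\theta_j)/2}(1+o(1)).\tag{19}$$
So any prescribed ratio $n_y'/n_y\in(\Lambda^{-1},\Lambda)$ is produced, up to $o(1)$, by a suitable value of $y$ modulo $\pi$. The same holds for $x$.

Assume that the sites $\pm j$ are now $\delta$-regular. Mark quantities of the longer chain by primes. The chain rule, (15) and the distortion bound give
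$$S'=S\,\frac{n_y'\,w(n_y/n_y')}{n_x'\,w(n_x/n_x')}\,(1+o(1)).\tag{20}$$

The new minimum $D'$ need not vanish exactly. However, $G'=G=0$ at the old minimizer, and the new minimizer is within $o(1)$ of it. At fixed $x',y'$, such a change of $\theta_0$ moves $x$ and $y$ by $o(1/N)$. Therefore
$$|D'|=o\big((|D_x|+|D_y|)/N\big)=o(|D'_{y'}|).$$
A shift of $y'$ by $o(1)$ restores $D'=0$ and preserves (19) and (20).

**(iii) The first prolongation.** For $j=1$, (16) gives
$$D=\tfrac23\log\frac{n_{-1}}{\Lambda n_0}+o(1).$$
So $D$ has a zero with $n_0=N(1+o(1))$ and $n_{-1}=\Lambda N(1+o(1))$. By (4), $S=\Lambda^{-2/3}+o(1)$ there, and the curve $D=0$ has slope $dx/dy=\Lambda+o(1)$.

The number $\Lambda$ is irrational, so a line of this slope is dense in $(\mathbb R/\pi\mathbb Z)^2$. Consequently, a bounded displacement along the curve brings $(x,y)$ modulo $\pi$ within any prescribed distance of any prescribed point, once $N$ is large. We use this to arrange
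$$|\log(n_y'/n_y)|\le\delta,\qquad \log\Lambda-3\delta\le\log(n_x/n_x')\le\log\Lambda-2\delta .$$
Both new sites are $\delta$-regular. For small $\delta$, both new counts are within 1% of $N$. Since $w(n_x/n_x')\asymp\sqrt\delta$, equation (20) gives $S'\asymp\delta^{-1/2}$ with absolute constants. Put $K=S'/2$. By the choice of $\delta$, we can make $K$ larger than any given absolute constant.

**(iv) Induction.** We claim that for every $j\ge2$ there is a chain of length $j$ such that

- $D=0$;
- each of $n_x,n_y$ is within 1% of $N$ or of $2N$;
- $K\le S\le5K$.

Step (iii) proves this for $j=2$. Given such a chain, choose the target counts $(n_x',n_y')=(N,2N)$ if $S\le2.2K$, and $(2N,N)$ otherwise. Let $x^*,y^*$ be values modulo $\pi$ that produce these targets in (19).

By the distortion bound, the curve $D=0$ satisfies $K/2\le|dy/dx|\le10K$ over any bounded displacement. Move along it until $x\equiv x^*$, and then further until $y\equiv y^*$. The total displacement is bounded, and the second move changes $x$ by at most $2\pi/K$. In (19), the logarithm of the new count depends on the end variable with an absolute Lipschitz constant. So for large $K$, both new counts are within 1% of their targets.

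The ratios of old to new counts lie in $[1/2.05,\,2.05]$. The new sites are thus regular, and $11.7\le w^2\le12$ at both. By (20), $S'/S\in[1.9,2.1]$ in the first case and $S/S'\in[1.9,2.1]$ in the second. In both cases $K\le S'\le5K$, which proves the claim.

**(v) Closing the chain.** Take one of these chains. Give its two end sites arcs of type $s=0$ within distance $\pi$ of $\theta_{\pm j}$. These arcs differ by $\pi M$ with $M\in\mathbb Z$. Extend all arcs periodically, with period $2j$ and shift $\pi M$. The site at the junction is regular, because its counts have ratio at most $2.1$.

Now let $\epsilon$ vary. For $\vartheta,\vartheta'\in\Theta$, put $\theta_0=\vartheta$ and $\theta_{2j}=\vartheta'+\pi M$, and solve for the intermediate angles by Lemma 3. Let $U(\vartheta,\vartheta')$ and $V(\vartheta,\vartheta')$ be the initial and final values of $\log A^2$ on this segment. They are analytic in $\vartheta,\vartheta',\epsilon$. Each zero of
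$$W(\vartheta,\epsilon)=U(\vartheta,\vartheta)-V(\vartheta,\vartheta)$$
gives a periodic orbit.

The argument for (16) applies to $W$, so $W_{\vartheta\vartheta}>0$ and $W$ has an interior minimum. At $\epsilon_*$ we have $W=G(\vartheta,x(\vartheta),y(\vartheta))$, with end variables at bounded distance from those of the chain. By (18),
$$\Big|\min_\vartheta W(\vartheta,\epsilon_*)\Big|\le C(C/N)^j .$$
By (4) and (14), the regular angles have $\epsilon$-derivatives $O(N^{2/3})$. They enter $W$ with coefficients $O(1/N)$. Hence
$$W_\epsilon=2\left(n_0^{2/3}-n_{-1}^{2/3}\right)+o(N^{2/3})\le-N^{2/3},$$
since $n_{-1}/n_0=\Lambda+o(1)$. For large $j$, therefore, $\min_\vartheta W$ vanishes at some $\epsilon_j$, and $\epsilon_j\to\epsilon_*$. For $\epsilon$ slightly above $\epsilon_j$, the function $W$ has two zeros. At these, $W_\vartheta$ has opposite signs and tends to zero as $\epsilon\downarrow\epsilon_j$.

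**(vi) Stability.** Fix $j$. The return map over $2j$ excursions is given by
$$U(\vartheta_m,\vartheta_{m+1})=V(\vartheta_{m-1},\vartheta_m).\tag{21}$$
Write $U_i,V_i$ for the derivatives in the $i$th argument. The product formula in (17) shows that $U_2\ne0$. At a fixed point, area preservation gives $V_1=-U_2$, so the trace is
$$\frac{V_2-U_1}{U_2}=2-\frac{W_\vartheta}{U_2}.$$
One of the two zeros, $\vartheta_e$, therefore has trace $2\cos\Omega$, with $\Omega>0$ and $\Omega\to0$ as $\epsilon\downarrow\epsilon_j$.

To find its twist, put
$$\vartheta_m=\vartheta_e+\Omega^2\xi_m,\qquad \eta_m=(\xi_m-\xi_{m-1})/\Omega .$$
Expanding (21), and using $W_\vartheta/U_2=\Omega^2+O(\Omega^4)$, gives
$$\eta_{m+1}=\eta_m-\Omega(\xi_m+\kappa\xi_m^2)+O(\Omega^2),\qquad \xi_{m+1}=\xi_m+\Omega\eta_{m+1}.$$
Here $\kappa=W_{\vartheta\vartheta}/(2U_2)$ has a nonzero limit. The remainder is analytic and uniform on bounded complex sets.

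After a linear change of $\zeta=\xi-i\eta$ that is $O(\Omega)$-close to the identity, the map takes the form
$$\zeta\mapsto\lambda\zeta+\sum_{a+b\ge2}\frac{f_{ab}}{a!\,b!}\zeta^a\bar\zeta^b,\qquad\lambda=e^{i\Omega}.$$
Each of $f_{20},f_{11},f_{02}$ equals $i\kappa\Omega/2+O(\Omega^2)$, and $f_{21}=O(\Omega^2)$. The standard formula [15] for the coefficient of $\zeta|\zeta|^2$ in the normal form gives
$$\frac{(1-2\lambda)f_{20}f_{11}}{2(\lambda^2-\lambda)}+\frac{|f_{11}|^2}{1-\bar\lambda}+\frac{|f_{02}|^2}{2(\lambda^2-\bar\lambda)}+\frac{f_{21}}2=-\frac{5i}{12}\kappa^2\Omega+O(\Omega^2).$$
For small $\Omega$ this is nonzero, and there is no resonance of order at most four. The orbit is thus stable on an interval of energies with left endpoint $\epsilon_j$.

Its code has least period $2j$, because exactly one count in each block of $2j$ exceeds $10N$. Since $\epsilon_*$ was arbitrary and $\epsilon_j\to\epsilon_*$, for every $P$ there is an open and dense set of energies having a stable orbit whose code has least period at least $P$. Intersecting these sets over $P$ gives the residual set. ∎

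On the open and dense set of Theorem 2, the flow on the energy surface is not ergodic. For its positive energies, a set of orbits of positive measure remains bounded although ionization is energetically allowed.

The theorem also has a consequence at every $|\epsilon|<\epsilon_0$, including $\epsilon=0$: there is a compact invariant set that is not uniformly hyperbolic. Indeed, the stable orbits constructed above lie in a fixed compact region. Take a Hausdorff limit of them as their energies tend to $\epsilon$. If this limit were uniformly hyperbolic, its cone fields would persist and make those orbits hyperbolic.

## V. Conclusion

Orbits made of long excursions obey the three-term recurrence (10). At $\epsilon=0$, it yields the sharp asymptotic pruning constant $26+15\sqrt3$, a convergent method for finding orbits, and a one-to-one correspondence between UPOs and regular codes of every period. At the fold of the same recurrence, it yields stable periodic orbits for an open and dense set of energies around the threshold.

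The constants $N$ and $\epsilon_0$ have not been made explicit. Theorem 1 therefore does not certify the individual short sequences tabulated in Ref. [5], and it does not decide ratios within $o(1)$ of $\Lambda^{\pm1}$. Whether a stable orbit exists at exactly $\epsilon=0$ remains open.
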